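\documentclass[oneside,reqno]{amsart}

\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mct}{\mathcal{M}^{\textnormal{ct}}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\textnormal{Id}}
\newcommand{\End}{\textnormal{End}}
\newcommand{\Hom}{\textnormal{Hom}}
\newcommand{\gl}{\textnormal{gl}}
\newcommand{\bk}{\boldsymbol{\kappa}}
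\newcommand{\bp}{\boldsymbol{\psi}}

\begin{document}

\title[Invertible F-cohomological field theories in compact type]{A short proof of the classification of invertible F-cohomological field theories in compact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Borot, Ragni and Rossi that the F-Givental group acts freely and transitively on invertible compact-type F-cohomological field theories with a given topological part. We compare two theories in the first degree where they may differ, which removes the need for bordered surfaces, for limits in the genus and for an induction over the moduli spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A cohomological field theory (CohFT), in the sense of Kontsevich and Manin \cite{KM94}, is a system of tensor-valued classes on the moduli spaces of stable curves which factorises along the boundary. Givental proposed a formula for the higher genus part of a semi-simple theory in terms of a group action \cite{Giv01}. Teleman proved it by showing that every semi-simple CohFT lies in the orbit of its degree $0$ part \cite{Tel12}.

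F-CohFTs \cite{BR21} have one output and several inputs, and are required to factorise only at separating nodes. Their degree $0$ part, called a F-TFT, amounts to a commutative associative algebra $V$ with an element $\alpha$, and the theory is called invertible when $V$ has a unit $\one$ and $\alpha$ has an inverse. The counterpart of Givental's action was constructed in \cite{ABLR23} and studied further in \cite{BGU25}. Borot, Ragni and Rossi discovered that Teleman's classification has an analogue for ctF-CohFTs, that is, for theories defined on the moduli spaces $\Mct_{g,1+n}$ of curves of compact type.

\begin{maintheorem}[{\cite[Theorem A]{BRR26}}]
\label{thmA}
Let $\Omega$ be an invertible ctF-CohFT on $V$ with degree $0$ part $\omega$. There is exactly one pair $R \in \Id_V + z\End(V)\llbracket z \rrbracket$, $T \in z^2V\llbracket z \rrbracket$ such that
\[
\Omega = RT\omega.
\]
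Equivalently, the invertible ctF-CohFTs with a given F-TFT form a single free orbit of the F-Givental group. When the unit is flat, $T(z) = z(\one - R^{-1}(z)[\one])$.
\end{maintheorem}

The only earlier proof known to us is the one in \cite[Section 3]{BRR26}. It adapts Teleman's, of which \cite{Chi16} is a detailed exposition, and has four stages. The series $T$ is obtained as a large genus limit in an auxiliary theory on surfaces with pinned boundaries. The series $R$ is obtained from a second auxiliary theory on surfaces with free boundaries, and $\Omega$ is then computed on smooth curves of every genus. Next, a patching lemma shows that classes vanishing on certain strata vanish on their union. Finally, an induction on the dimension of the moduli space, which uses this lemma and a circle bundle around a boundary divisor at each step, extends the result to compact type.

The purpose of this note is to give a simpler proof. Fix $k \geq 1$, and a genus $h = h(k)$ from which on the cohomology of the moduli of smooth curves is stable in degrees $\leq 2k$ (Theorem~\ref{thm:stable}). On $\M_{h,1+1}$, the degree $2k$ part of $\Omega_{h,1+1}$ is then a unique $\End(V)$-valued polynomial in the $\kappa$-classes, the class $\psi_0$ of the output and the class $\psi_1$ of the input. We retain two pieces of it:
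\begin{equation}
\label{eq:ab}
a_k(\Omega) := \text{coefficient of } \psi_1^k \ \in \End(V), \qquad b_k(\Omega) := (\text{coefficient of } \kappa_k)[\one] \ \in V.
\end{equation}

\begin{maintheorem}
\label{thmB}
Let $\Omega$ and $\Omega'$ be invertible ctF-CohFTs on $V$ which coincide in degrees $< 2k$. If $a_k(\Omega) = a_k(\Omega')$ and $b_k(\Omega) = b_k(\Omega')$, then they coincide in degree $2k$ on every $\Mct_{g,1+n}$.
\end{maintheorem}

Theorem~\ref{thmA} follows quickly, because the $k$-th coefficients of $R$ and $T$ can be adjusted in exactly one way to give $a_k$ and $b_k$ prescribed values.

The gain comes from the fact that the degree $2k$ part $\Phi$ of $\Omega' - \Omega$ obeys a \emph{linear} gluing rule. On smooth curves of large genus this rule becomes a polynomial identity, and a few substitutions show that $\Phi$ vanishes there. Now consider a boundary stratum on which the output lies on a smooth component of large genus. By linearity, the restriction of $\Phi$ does not involve the $\psi$-classes of that component, whereas every non-zero multiple of the Euler class of the normal bundle does. The Gysin sequence therefore propagates the vanishing through all these strata in a single pass. We never need to know beforehand that $\Phi$ vanishes on a boundary stratum, and this is why the induction over the moduli spaces disappears. The auxiliary theories, the limits and the separate treatment of smooth curves of small genus disappear as well.

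Like the earlier proof, ours rests on the description of the stable cohomology due to Harer, Looijenga, and Madsen and Weiss. We also keep three ideas of Teleman \cite{Tel12}, brought to the present setting in \cite{BRR26}: solving the gluing axiom in the stable range, using the invertibility of $\alpha$ to attach a component of large genus, and stratifying according to this component so that the Euler classes are not zero divisors, in the manner of Atiyah and Bott \cite{AB83}. Working order by order is a standard device of deformation theory, see \cite{DSVV20} for the deformation theory of CohFTs. Our contribution is the reduction to Theorem~\ref{thmB} and its direct proof. We do not revisit the applications of Theorem~\ref{thmA} to flat F-manifolds and $\kappa$-relations given in \cite{BRR26}.

Section~\ref{sec:review} contains the definitions. We prove Theorem~\ref{thmB} in Sections~\ref{sec:linear}--\ref{sec:ct} and deduce Theorem~\ref{thmA} in Section~\ref{sec:proofA}.

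\medskip

\noindent \textbf{Conventions.} Moduli spaces are smooth Deligne--Mumford stacks, and cohomology has complex coefficients. The degree of a class is its cohomological degree. We write $[n] = \{1,\ldots,n\}$, and $\bk = (\kappa_1,\kappa_2,\ldots)$ for the $\kappa$-classes of \cite{AC96}.

\section{Review of ctF-CohFTs and their symmetries}
\label{sec:review}

\subsection{Definition and topological part}

For $2g - 1 + n > 0$, let $\M_{g,1+n} \subseteq \Mct_{g,1+n} \subseteq \Mbar_{g,1+n}$ be the moduli spaces of smooth curves, of stable curves with only separating nodes, and of all stable curves. The marked points are the \emph{output}, labelled $0$, and the \emph{inputs}, labelled by $[n]$. Their cotangent classes are $\bp = (\psi_0,\ldots,\psi_n)$. For $i \in [n_1]$ and $n = n_1 + n_2 - 1$, the morphism
\[
\gl_i : \Mct_{g_1,1+n_1} \times \Mct_{g_2,1+n_2} \longrightarrow \Mct_{g_1+g_2,1+n}
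\]
attaches the output of the second curve to the $i$-th input of the first. We write $\circ_i$ for the insertion of a multilinear map in the $i$-th argument of another, combined with the exterior product in cohomology. The inputs of the glued curve are ordered like the arguments of this composition.

\begin{definition}[\cite{BR21,BRR26}]
A \emph{ctF-CohFT} on a finite-dimensional complex vector space $V$ is a family
\[
\Omega_{g,1+n} \in \Hom(V^{\otimes n},V) \otimes H^{\textnormal{even}}(\Mct_{g,1+n}), \qquad g,n \geq 0, \quad 2g - 1 + n > 0,
\]
which is equivariant under permutations of the inputs and satisfies the gluing axiom
\begin{equation}
\label{eq:gluing}
\gl_i^*\,\Omega_{g_1+g_2,1+n} = \Omega_{g_1,1+n_1} \circ_i \Omega_{g_2,1+n_2}.
\end{equation}
Its degree $0$ part $\omega$ is the underlying \emph{F-TFT}.
\end{definition}

The product $v \cdot w := \omega_{0,1+2}(v \otimes w)$ is commutative and associative. Put $\alpha := \omega_{1,1}$. Applying \eqref{eq:gluing} to a curve made of three-pointed rational components and elliptic tails gives
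\begin{equation}
\label{eq:TFT}
\omega_{g,1+n}(v_1 \otimes \cdots \otimes v_n) = \alpha^g \cdot v_1 \cdots v_n.
\end{equation}
We call $\Omega$ \emph{invertible} if the algebra $V$ has a unit $\one$ and $\alpha$ is invertible. The unit is \emph{flat} if $f^*\Omega_{g,1+n}(w) = \Omega_{g,1+n+1}(w \otimes \one)$ for all $g,n$ and $w \in V^{\otimes n}$, where $f$ forgets the last input.

\subsection{F-Givental action}

An element of the F-Givental group is a pair of series $R \in \Id_V + z\End(V)\llbracket z \rrbracket$ and $T \in z^2V\llbracket z \rrbracket$, and acts by $\Omega \mapsto R(T\Omega)$. The translation is
\[
(T\Omega)_{g,1+n}(w) = \sum_{m \geq 0} \frac{1}{m!}\, f_{m*}\,\Omega_{g,1+n+m}\big(w \otimes T(\psi_{n+1}) \otimes \cdots \otimes T(\psi_{n+m})\big),
\]
where $f_m$ forgets the last $m$ inputs. The action of $R$ is
\begin{equation}
\label{eq:trees}
(R\Omega)_{g,1+n} = \sum_{\Gamma} \frac{1}{\#\textnormal{Aut}(\Gamma)}\, \gl_{\Gamma *}\,\Omega_\Gamma .
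\end{equation}
Here $\Gamma$ runs over the dual trees of curves in $\Mct_{g,1+n}$ and $\gl_\Gamma$ is the corresponding gluing morphism. To form $\Omega_\Gamma$ one composes, from the inputs towards the output, the following factors: $R^{-1}(\psi_i)$ at the $i$-th input, $\Omega$ at each vertex, $R(-\psi_0)$ at the output, and
\[
E_R(\psi',\psi'') = \frac{\Id_V - R^{-1}(\psi')R(-\psi'')}{\psi' + \psi''}
\]
at each edge. The classes $\psi'$ and $\psi''$ belong to the two branches of the node, $\psi'$ being on the side of the output.

The group law will play no role. We only use the following fact, which is presupposed by the statement of Theorem~\ref{thmA}.

\begin{proposition}[{\cite[Theorems 4.3 and 4.4]{ABLR23}}]
\label{prop:action}
If $\omega$ is a F-TFT, then $RT\omega$ is a ctF-CohFT with degree $0$ part $\omega$.
\end{proposition}

The cited theorems give the axioms even on $\Mbar_{g,1+n}$.\footnote{The automorphism factors in \eqref{eq:trees} are missing from \cite{ABLR23}, as pointed out in \cite{BRR26}. They are handled as for CohFTs in \cite[Section 2]{PPZ15}.} The mechanism is that, when \eqref{eq:trees} is pulled back by $\gl_i$, the new node receives the weight $\Id_V$ from trees in which it is not an edge, and $-(\psi' + \psi'')E_R(\psi',\psi'')$ from trees in which it is. These add up to $R^{-1}(\psi')R(-\psi'')$, as \eqref{eq:gluing} demands.

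On smooth curves $RT\omega$ is explicit. Suppose that $V$ is unital, and set
\begin{equation}
\label{eq:That}
\sum_{m \geq 1} \hat{t}_m z^m := -\log\big(\one - T(z)/z\big), \qquad \hat{T}(\bk) := \exp\Big(\sum_{m \geq 1} \hat{t}_m \kappa_m\Big).
\end{equation}
Faber's formula \cite[(1.12)--(1.13)]{AC96} expresses $f_{m*}\big(\prod_{j = 1}^m \psi_{n+j}^{d_j + 1}\big)$ as the sum, over permutations of $[m]$, of the product over their cycles $C$ of the classes $\kappa_{\sum_{j \in C} d_j}$. There are $(\ell - 1)!$ cycles on $\ell$ letters, so the exponential formula gives $T\omega = \hat{T}(\bk) \cdot \omega$. Trees with an edge contribute classes supported on the boundary, and therefore
\begin{equation}
\label{eq:smooth}
(RT\omega)_{g,1+n}(v_1 \otimes \cdots \otimes v_n)_{|\M_{g,1+n}} = R(-\psi_0)\Big[\alpha^g \cdot \hat{T}(\bk) \cdot \prod_{i = 1}^n R^{-1}(\psi_i)[v_i]\Big].
\end{equation}

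\section{Rigidity of invertible ctF-CohFTs}

\subsection{Cohomological preliminaries}

We need two classical results.

\begin{theorem}[\cite{Har85,Loo96,MW07}]
\label{thm:stable}
For each $k \geq 1$ there is an integer $h = h(k) \geq 2$ such that, for all $g \geq h$ and $n \geq 0$, the natural map
\[
\mathbb{C}[\kappa_1,\kappa_2,\ldots,\psi_0,\ldots,\psi_n] \longrightarrow H^*(\M_{g,1+n})
\]
is bijective in degrees $\leq 2k$. Here $\kappa_m$ has degree $2m$ and $\psi_i$ has degree $2$.
\end{theorem}

For $\M_g$ this is the Madsen--Weiss theorem combined with Harer stability. Marked points are added, in a range independent of their number, by \cite[Proposition 2.2]{Loo96}. The $\kappa$-classes pulled back from $\M_g$ are $\kappa_m - \sum_i \psi_i^m$, which is an invertible change of generators. See also \cite[Theorem 3.12]{Lar26}. We fix a choice of $h(k)$ for each $k$.

\begin{lemma}[Gysin sequence]
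\label{lem:gysin}
Let $\iota : \Z \hookrightarrow \X$ be a smooth closed substack of a smooth Deligne--Mumford stack, and $e$ the Euler class of its normal bundle. If $\phi \in H^{2k}(\X)$ vanishes on $\X \setminus \Z$, there is a class $\beta$ on $\Z$, of degree $2k - 2m$ on each component of codimension $m$, such that
\[
\phi = \iota_*\beta \qquad \text{and} \qquad \phi_{|\Z} = e\,\beta.
\]
\end{lemma}

\begin{proof}
The class $\phi$ lifts to $H^{2k}(\X,\X \setminus \Z)$. Apply the Thom isomorphism, and recall that the Thom class restricts to $e$ on $\Z$.
\end{proof}

We also recall that the normal line which smooths a node has first Chern class $-(\psi' + \psi'')$. Under a gluing morphism, the $\psi$-class of a marked point pulls back to the $\psi$-class of the same point, and $\kappa_m$ pulls back to the sum of the classes $\kappa_m$ of the factors \cite[(1.8)]{AC96}.

\subsection{Linearising the gluing axiom}
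\label{sec:linear}

Until the end of Section~\ref{sec:ct}, we fix $k \geq 1$ and two theories $\Omega,\Omega'$ satisfying the assumptions of Theorem~\ref{thmB}. They have the same F-TFT $\omega$. Let $h = h(k)$, and let $A = \omega_{h,1+1}$ be the multiplication by $\alpha^h$, an invertible endomorphism of $V$. We must show that the degree $2k$ part $\Phi$ of $\Omega' - \Omega$ is zero.

Subtract the gluing axioms of the two theories. As $\Omega' - \Omega$ has no terms of degree $< 2k$, we find in degree $2k$ the Leibniz rule
\begin{equation}
\label{eq:leibniz}
\gl_i^*\,\Phi_{g_1+g_2,1+n} = \Phi_{g_1,1+n_1} \circ_i \omega_{g_2,1+n_2} + \omega_{g_1,1+n_1} \circ_i \Phi_{g_2,1+n_2}.
\end{equation}
By iteration and equivariance, when several curves are glued along a tree, the pullback of $\Phi$ is a sum of terms with $\Phi$ at one vertex and $\omega$ at all the others.

For $g \geq h$, the restriction of $\Phi_{g,1+n}$ to $\M_{g,1+n}$ is given by a unique polynomial $P_{g,n}(\bk;\bp)$ with coefficients in $\Hom(V^{\otimes n},V)$, homogeneous of degree $2k$. In particular it has no constant term. We abbreviate $Q := P_{h,1}$.

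\begin{lemma}
For $g \geq h$, $n \geq 0$ and $i \in [n]$, the following identities hold between polynomials in independent variables $\bk,\bk',\bp,z$:
\begin{align}
\label{eq:out}
P_{g+h,n}(\bk + \bk';\bp) & = Q(\bk';\psi_0,z) \circ \omega_{g,1+n} + A \circ P_{g,n}(\bk;\bp)_{|\psi_0 = -z}, \\
\label{eq:in}
P_{g+h,n}(\bk + \bk';\bp) & = \omega_{g,1+n} \circ_i Q(\bk';z,\psi_i) + P_{g,n}(\bk;\bp)_{|\psi_i = -z} \circ_i A.
\end{align}
For $n = 0$ only \eqref{eq:out} is asserted.
\end{lemma}

\begin{proof}
Attach a two-pointed smooth curve of genus $h$ to the output, or to the $i$-th input, of a smooth curve of genus $g$. This identifies $\M_{g,1+n} \times \M_{h,1+1}$ with a smooth divisor $\D$, closed in the open substack $\M_{g+h,1+n} \cup \D$ of $\Mct_{g+h,1+n}$. The class $\Phi_{g+h,1+n} - P_{g+h,n}(\bk;\bp)$ is defined on this substack and vanishes away from $\D$. By Lemma~\ref{lem:gysin}, its restriction to $\D$ is a multiple of the sum of the two $\psi$-classes at the node.

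By Theorem~\ref{thm:stable} and the K\"unneth formula, $H^*(\D)$ agrees in degrees $\leq 2k$ with the polynomial ring on the $\kappa$- and $\psi$-classes of the two factors. So our restriction is a polynomial, which vanishes when the $\psi$-classes at the node are replaced by $z$ on the genus $h$ side and $-z$ on the genus $g$ side. Computing it with \eqref{eq:leibniz}, and calling $\bk'$ the $\kappa$-classes of the genus $h$ factor, gives the two identities.
\end{proof}

\subsection{Vanishing on smooth curves of large genus}

\begin{proposition}
\label{prop:smooth}
The class $\Phi_{g,1+n}$ vanishes on $\M_{g,1+n}$ for all $g \geq 2h$ and $n \geq 0$.
\end{proposition}

\begin{proof}
Let $c \in \End(V)$ be the coefficient of $\kappa_k$ in $Q$. The assumptions on $a_k$ and $b_k$ say that
\[
Q(\boldsymbol{0};0,z) = 0 \qquad \text{and} \qquad c[\one] = 0.
\]

\noindent \textsc{Step 1: $Q = c\,\kappa_k$.} For $(g,n) = (h,1)$, identity \eqref{eq:out} reads
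\begin{equation}
\label{eq:QQ}
P_{2h,1}(\bk + \bk';\psi_0,\psi_1) = Q(\bk';\psi_0,z)\,A + A\,Q(\bk;-z,\psi_1).
\end{equation}
The left-hand side is independent of $z$. Setting $\bk' = \boldsymbol{0}$ and $\psi_0 = 0$ kills the first term on the right. Since $A$ is invertible, $Q(\bk;-z,\psi_1)$ is independent of $z$. Returning to \eqref{eq:QQ}, so is $Q(\bk';\psi_0,z)$. Thus $Q$ depends on the $\kappa$-variables only. The left-hand side of \eqref{eq:QQ} has the same derivative with respect to $\kappa_m'$ and to $\kappa_m$, whence
\[
\frac{\partial Q}{\partial \kappa_m}(\bk')\,A = A\,\frac{\partial Q}{\partial \kappa_m}(\bk).
\]
As $\bk$ and $\bk'$ are independent, all partial derivatives of $Q$ are constant. By homogeneity, $Q = c\,\kappa_k$.

\smallskip

\noindent \textsc{Step 2: conclusion.} Let $g \geq h$ and $n \geq 0$. By Step 1, the right-hand side of \eqref{eq:out} does not contain $\psi_0$, and that of \eqref{eq:in} does not contain $\psi_i$. So $P_{g+h,n}$ contains no $\psi$-variable. Setting $\bk$, $\bp$ and $z$ to zero in both identities, we obtain
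\begin{equation}
\label{eq:c}
P_{g+h,n}(\bk') = \kappa'_k\; c \circ \omega_{g,1+n}, \qquad \text{and} \qquad c \circ \omega_{g,1+n} = \omega_{g,1+n} \circ_i c \quad \text{for } i \in [n].
\end{equation}
Take $n = 2$ and $i = 1$ in the second equality, and evaluate it on $\one \otimes v$. By \eqref{eq:TFT} we get $c[\alpha^g \cdot v] = \alpha^g \cdot c[\one] \cdot v = 0$ for all $v \in V$. Hence $c = 0$, and the first equality in \eqref{eq:c} gives $P_{g+h,n} = 0$ for all $g \geq h$ and $n \geq 0$.
\end{proof}

\subsection{Vanishing in compact type}
\label{sec:ct}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Fix any $g,n \geq 0$ with $2g - 1 + n > 0$. Put $G = g + 2h$ and $\phi = \Phi_{G,1+n}$.

\smallskip

\noindent \textsc{Step 1: a filtration.} The \emph{root} of a curve in $\Mct_{G,1+n}$ is the irreducible component containing the output. It is smooth, since all nodes are separating. The \emph{size} of a component of genus $\gamma$ with $\nu$ special points (nodes and marked points) is the positive integer $2\gamma - 2 + \nu$. Let $\X_s \subseteq \Mct_{G,1+n}$ be the locus where the root has genus $\geq 2h$ and size $\geq s$.

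Smoothing a node merges two components, and both their genera and their sizes add up. In a small deformation, the genus and the size of the root thus cannot decrease, and the size is unchanged exactly when no node on the root is smoothed. So we have a chain of open substacks
\[
\M_{G,1+n} = \X_{2G - 1 + n} \subseteq \cdots \subseteq \X_2 \subseteq \X_1,
\]
and $\Z_s := \X_s \setminus \X_{s+1}$ is locally cut out in $\X_s$ by the smoothing parameters of the nodes on the root. In particular $\Z_s$ is smooth and closed in $\X_s$.

Let $s < 2G - 1 + n$. Ordering the nodes on the root and cutting the curve at them, we see that each connected component of $\Z_s$ has a finite \'etale cover, given by a gluing morphism, of the form
\[
\Y = \M_{g_0,1+n_0} \times \B, \qquad \B = \prod_{j = 1}^m \Mct_{g_j,1+n_j}, \qquad g_0 \geq 2h, \quad m \geq 1.
\]
Pullback along a finite \'etale cover is injective in cohomology. The Euler class of the normal bundle of $\Z_s$ pulls back to
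\[
e = (-1)^m \prod_{j = 1}^m (\psi'_j + \psi''_j),
\]
where $\psi'_1,\ldots,\psi'_m$ are the $\psi$-classes of $m$ distinct points of the root, and $\psi''_j \in H^2(\B)$.

\smallskip

\noindent \textsc{Step 2: $\phi$ vanishes on $\X_1$.} It vanishes on $\X_{2G - 1 + n}$ by Proposition~\ref{prop:smooth}. Let $s < 2G - 1 + n$ and suppose that $\phi$ vanishes on $\X_{s+1}$. Lemma~\ref{lem:gysin} provides a class $\beta$ on $\Z_s$ such that $\phi_{|\X_s} = \iota_*\beta$, and the pullbacks to each $\Y$ satisfy
\begin{equation}
\label{eq:key}
\phi_{\Y} = e\,\beta_{\Y}.
\end{equation}
By Theorem~\ref{thm:stable} and the K\"unneth formula, \eqref{eq:key} is an identity between polynomials in the $\kappa$- and $\psi$-classes of the root, with coefficients in $\Hom(V^{\otimes n},V) \otimes H^*(\B)$.

Expand $\phi_{\Y}$ by the Leibniz rule. The term with $\Phi$ at the root is zero by Proposition~\ref{prop:smooth}, because $g_0 \geq 2h$. All other terms have $\omega$ at the root, so they are pulled back from $\B$. Hence $\phi_{\Y}$ is a constant polynomial. On the other hand, the leading term of the polynomial $e$ is the monomial $\pm\psi'_1 \cdots \psi'_m$ with $m \geq 1$, so $e\,\beta_{\Y}$ can be constant only if $\beta_{\Y} = 0$. This holds for every $\Y$. Therefore $\beta = 0$ and $\phi$ vanishes on $\X_s$. Descending induction on $s$ proves the claim.

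\smallskip

\noindent \textsc{Step 3: back to genus $g$.} Attaching a fixed two-pointed smooth curve of genus $2h$ to the output defines a morphism $\Mct_{g,1+n} \to \X_1$. By \eqref{eq:leibniz}, it pulls $\phi$ back to $\alpha^{2h} \cdot \Phi_{g,1+n}$. This class is zero by Step 2, and $\alpha$ is invertible, so $\Phi_{g,1+n} = 0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}
\label{sec:proofA}

Let $\Omega$ be an invertible ctF-CohFT with F-TFT $\omega$. We look for
\[
R(z) = \Id_V + \sum_{k \geq 1} R_k z^k, \qquad T(z) = \sum_{k \geq 1} T_k z^{k+1}.
\]

\begin{lemma}
\label{lem:triangular}
Let $k \geq 1$. The part of $RT\omega$ of degree $< 2k$ depends only on $(R_j,T_j)_{j < k}$. When these are fixed, $(R_k,T_k) \mapsto \big(a_k(RT\omega),b_k(RT\omega)\big)$ is a bijection of $\End(V) \times V$ onto itself.
\end{lemma}

\begin{proof}
In the sum over trees, $R_j$ and $T_j$ enter the input, output and vertex factors only in degrees $\geq 2j$. They enter the edge factors only in degrees $\geq 2j - 2$, and pushing forward raises the degree by $2$ for each edge. This proves the first assertion.

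Let $h = h(k)$ and let $A$ be the multiplication by $\alpha^h$. Up to terms depending only on $(R_j,T_j)_{j < k}$, we have $\hat{t}_k = T_k$, and the coefficient of $z^k$ in $R^{-1}(z)$ is $-R_k$. By \eqref{eq:smooth}, and up to such terms again, the degree $2k$ part of $(RT\omega)_{h,1+1}(v)$ on $\M_{h,1+1}$ is
\[
(-\psi_0)^k\, R_k[\alpha^h \cdot v] + \kappa_k\, \alpha^h \cdot T_k \cdot v - \psi_1^k\, \alpha^h \cdot R_k[v].
\]
In view of \eqref{eq:ab}, the map in question is $(R_k,T_k) \mapsto (-AR_k,AT_k)$ plus a constant. It is bijective because $A$ is invertible.
\end{proof}

\noindent \textsc{Existence and uniqueness.} By Proposition~\ref{prop:action}, $RT\omega$ is always an invertible ctF-CohFT which coincides with $\Omega$ in degree $0$. Suppose that $(R_j,T_j)_{j < k}$ are such that $RT\omega$ and $\Omega$ coincide in degrees $< 2k$. For them to coincide in degree $2k$, it is clearly necessary that they have the same $a_k$ and $b_k$, and by Theorem~\ref{thmB} it is sufficient. By Lemma~\ref{lem:triangular}, exactly one value of $(R_k,T_k)$ achieves this. By induction on $k$, there is exactly one pair $(R,T)$ with $RT\omega = \Omega$. In other words the orbit map of $\omega$ is a bijection onto the set of ctF-CohFTs with F-TFT $\omega$, which means that the action on this set is free and transitive.

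\smallskip

\noindent \textsc{Flat unit.} Here we argue as in \cite{Tel12} and \cite[Section 3.4]{BRR26}. For $f : \M_{g,1+1} \to \M_{g,1}$ we have $f^*\psi_0 = \psi_0$ and $f^*\kappa_m = \kappa_m - \psi_1^m$ \cite[(1.10)]{AC96}. By \eqref{eq:That} and \eqref{eq:smooth}, the flatness condition $f^*\Omega_{g,1} = \Omega_{g,1+1}(\one)$ becomes on $\M_{g,1+1}$
\[
R(-\psi_0)\Big[\alpha^g \cdot \hat{T}(\bk) \cdot \big(\one - T(\psi_1)/\psi_1\big)\Big] = R(-\psi_0)\Big[\alpha^g \cdot \hat{T}(\bk) \cdot R^{-1}(\psi_1)[\one]\Big].
\]
The factors $R(-\psi_0)$, $\alpha^g$ and $\hat{T}(\bk)$ are invertible and can be cancelled. Any given power of $\psi_1$ is non-zero for large $g$, by Theorem~\ref{thm:stable}. Hence $\one - T(z)/z = R^{-1}(z)[\one]$, which completes the proof of Theorem~\ref{thmA}. \qed

\end{document}
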